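\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\M{\mathcal M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf Finiteness of nonnegatively curved vector bundles via signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Belegradek--Kapovitch finiteness theorem for
the normal bundles of a fixed soul. It uses neither Perelman's stability
theorem nor the topological invariance of rational Pontrjagin classes.
The Pontrjagin classes are expressed through signatures of hypersurfaces,
and the signatures are bounded by counting balls.
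\end{abstract}

\section{Introduction}

Finiteness theorems in Riemannian geometry are often proved by comparing
manifolds that are close in the Gromov--Hausdorff sense. Under lower bounds
on sectional curvature and volume, it is easy to construct continuous maps
between such manifolds, and hard to construct homeomorphisms. This note
shows that continuous maps suffice for the theorem of I.~Belegradek and
V.~Kapovitch on normal bundles of souls.

By the work of J.~Cheeger and D.~Gromoll~\cite{CG}, every complete open
manifold $N$ with $\sec(N)\ge 0$ contains a soul. This is a closed totally
convex submanifold whose normal bundle has total space diffeomorphic to $N$.
Our goal is the following result, which is \cite[Theorem~1.1]{BK}.

\begin{thm}\label{fixed}
Fix a closed Riemannian manifold $S$ with $\sec(S)\ge 0$ and positive
$D$, $r$, $v$, $n$. Let $e\co S\to N$ range over the isometric embeddings
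of $S$ onto souls of complete open $n$-manifolds with $\sec(N)\ge 0$,
subject to the condition that $e$ is homotopic to a map $f$ with
$\diam f(S)\le D$ and $\vol B(p,r)\ge v$ for some $p\in f(S)$.
Then the normal bundles $\nu_e$ lie in finitely many isomorphism classes.
\end{thm}

The proof in~\cite{BK} rests on two deep results. Perelman's stability
theorem~\cite{Per} gives homeomorphisms between domains containing the sets
$f(S)$, and Novikov's theorem~\cite{Nov2} says that these homeomorphisms
preserve rational Pontrjagin classes. Novikov's theorem has been reproved
several times, see~\cite[\S7]{Gr3} and~\cite{RW}. A simplified proof of
stability is given in~\cite{Kap}; it needs Morse theory on Alexandrov spaces
and Siebenmann's deformation theory of homeomorphisms. The shorter route for
manifolds in~\cite[\S3]{Kap} uses the generalized Poincar\'e conjecture and
the approximation theorems of Chapman--Ferry and Quinn.

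We use neither of the two results. The volume bound makes a ball around $p$
uniformly locally contractible. Hence, along a subsequence, these balls map
with degree one to a fixed manifold, and this already determines the Euler
class. Next we form fiber products of these maps with a fixed submersion.
The Pontrjagin classes can be read off from signatures of hypersurfaces in
the fiber products, and each signature is at most the number of simplices in
the nerve of a covering by balls of a definite size. Besides standard
comparison geometry, we quote only Sharafutdinov's retraction and the four
classical facts listed in section~\ref{sec:inv}.

The argument also yields the version with a varying soul,
\cite[Theorem~1.2]{BK}. Two vector bundles are called {\it topologically
equivalent} if one is isomorphic to the pullback of the other by a
homeomorphism of the bases.

\begin{thm}\label{variable}
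Fix positive $D$, $r$, $v$, $v'$, $n$. Let $S\subset N$ range over the
souls with $\vol(S)\ge v'$ of complete open $n$-manifolds with
$\sec(N)\ge0$, subject to the condition that the inclusion is homotopic to a
map $f$ with $\diam f(S)\le D$ and $\vol B(p,r)\ge v$ for some $p\in f(S)$.
Then the normal bundles lie in finitely many topological equivalence classes.
\end{thm}

This statement includes the homeomorphism finiteness of the souls
themselves, which we do not reprove. So in deducing~\ref{variable}, and
only there, we apply the stability theorem to the closed manifolds $S$.

Several ideas below are borrowed. The reduction to characteristic classes
and intersection numbers, and the use of an equicontinuous homotopy inverse,
come from~\cite{BK}. Sections~\ref{sec:contr} and~\ref{sec:conv} are local
forms of arguments of K.~Grove and P.~Petersen~\cite{GP}, and ranks of
inclusion maps are used as in~\cite{Gr2}. Lemma~\ref{hypersurface} is a weak
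form of Novikov's codimension one result~\cite{Nov1}. The idea of reaching
codimension one with the help of an auxiliary factor of nonzero signature is
due to M.~Gromov~\cite[\S7]{Gr3}, who used flat bundles over products of
surfaces. We use a submersion instead, so that only ordinary signatures
occur; we have not seen this variant elsewhere.

The paper is arranged as follows. Section~\ref{sec:contr} establishes local
contractibility, and section~\ref{sec:conv} constructs the degree one maps.
Section~\ref{sec:inv} collects the topological tools. The characteristic
classes are estimated in section~\ref{sec:main}, and the two theorems are
deduced in section~\ref{sec:appl}.

\section{Local contractibility and homology count}\label{sec:contr}

Let $\M=\M(n,r,v)$ be the class of pointed complete connected Riemannian
$n$-manifolds $(N,p)$, compact or not, with $\sec(N)\ge 0$ and
$\vol B(p,r)\ge v$. We write $Z^\e$ for the closed $\e$-neighborhood of
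$Z$. Homology and cohomology are rational unless stated otherwise.
By the Bishop--Gromov inequality,
\begin{equation}\label{packing}
\text{an $\e$-separated subset of $N$ of diameter $\le\Delta$ has at most
$(1+2\Delta/\e)^n$ points.}
\end{equation}
In this section $(N,p)\in\M$ and $R>0$, and constants depend only on
$n$, $r$, $v$, $R$ unless stated otherwise.

\begin{lem}[cf.~\cite{GP}]\label{paths}
There are $\delta,C>0$ such that any $x,y\in\bar B(p,R)$ with
$d(x,y)<\delta$ are joined by a path $\gamma_{xy}\co[0,1]\to N$ of length
$\le Cd(x,y)$ that depends continuously on $(x,y)$.
\end{lem}

\begin{proof}
Take a small $\theta\in(0,1)$ and let $\Omega$ be the set of pairs
$x,y\in B(p,R+1)$ with $0<d(x,y)<\theta$. Let $\Gamma_{xy}\subset T_xN$ be
the convex hull of the unit initial vectors of the minimal geodesics from
$x$ to $y$. We claim that for $(x,y)\in\Omega$ one of $\Gamma_{xy}$,
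$\Gamma_{yx}$ is at distance $>\theta$ from the origin.

Suppose not. By Carath\'eodory's theorem some convex combination
$\sum_{j=0}^n\lambda_ju_j$ of such initial vectors at $x$ has norm
$\le\theta$, and we may assume $\lambda_0\ge1/(n+1)$. Let $z\in B(p,r)$
satisfy $d(x,z)\le d(y,z)$. Write $z=\exp_xw$ with
$|w|=d(x,z)\le\rho:=R+r+1$. Toponogov's theorem gives
\[
|w|\le d(y,z)\le|w-d(x,y)u_j|,
\]
so $\langle w,u_j\rangle\le d(x,y)/2\le\theta$ for all $j$. It follows that
$\lambda_0\langle w,u_0\rangle\ge-\rho\theta-\theta$. Thus $w$ lies in the
slab $|\langle w,u_0\rangle|\le(n+1)(\rho+1)\theta$ of the $\rho$-ball. The
Jacobian of $\exp_x$ is at most $1$ along minimal geodesics, so these points
$z$ fill a volume $\le c(n,\rho)\theta$. The same holds with $x$ and $y$
interchanged. Hence $v\le2c(n,\rho)\theta$, and a smaller choice of $\theta$
proves the claim.

If, say, $\Gamma_{xy}$ is at distance $>\theta$ from the origin, move $x$
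with unit speed in the direction of the shortest vector in $\Gamma_{xy}$.
Then the first variation of the length of every minimal geodesic from $x$ to
$y$ is $<-\theta$. This condition on tangent vectors to $\Omega$ is open
and fiberwise convex. So a partition of unity gives a smooth vector field of
norm $\le1$ on $\Omega$ along which $d$ decreases at rate at least $\theta$.

Put $\delta=\theta/2$, and let $x\ne y$ be as in the statement. The
trajectory of $(x,y)$ exists for a time at most $d(x,y)/\theta<1/2$, and
therefore converges to a point of the diagonal. Its two components together
form a path $\gamma_{xy}$ of length $\le2d(x,y)/\theta$. Parametrize each
half by the ratio of the current distance to $d(x,y)$, and let $\gamma_{xx}$
be constant. Continuity follows from continuity of the flow and from the
length bound, applied to the tails of the trajectories.
\end{proof}

\begin{lem}\label{nerve}
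There are $\e_0,C>0$ with the following property. Let $\e<\e_0$, let
$B\subset\bar B(p,R)$, and let $A$ be a metric space that contains $B$
isometrically, with every point of $A$ within $\e$ of a point of $B$. Then
there are a simplicial complex $K$ with at most $(1+4R/\e)^n$ vertices and
continuous maps
\[
A\xrightarrow{\ \kappa\ }K\xrightarrow{\ \beta\ }B^{C\e}\subset N
\]
such that $d(\beta\kappa(a),x)\le C\e$ whenever $a\in A$, $x\in B$ and
$d(a,x)\le\e$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ be a maximal $\e$-separated subset of $B$. The open
$2\e$-balls in $A$ around these points cover $A$. Let $K$ be the nerve of
this covering, and let $\kappa$ be given by a subordinate partition of
unity. By~\eqref{packing}, $m\le(1+4R/\e)^n$ and $\dim K<9^n$.

Define $\beta$ by induction on skeleta, sending the $j$th vertex $v_j$ to
$x_j$. If $v_j$ is the vertex of least index in a simplex and $y$ lies in
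the opposite face, put
\[
\beta((1-t)v_j+ty)=\gamma_{x_j\,\beta(y)}(t),
\]
using~\ref{paths} for the radius $R+1$. These definitions agree on common
faces. Adjacent vertices go to points less than $4\e$ apart, and there are
fewer than $9^n$ steps. Hence for small $\e$ all the paths are defined, and
the image of each simplex has diameter at most a constant times $\e$.
Both estimates follow.
\end{proof}

\begin{cor}\label{count}
For each $\eta>0$ there is $b=b(n,r,v,R,\eta)$ such that for every subset
$Z\subset\bar B(p,R)$ the map $H_*(Z)\to H_*(Z^\eta)$ has rank at most $b$.
\end{cor}

\begin{proof}
Apply~\ref{nerve} with $A=B=Z$ and with $\e$ small compared to $\eta$. The
paths of~\ref{paths} give a homotopy in $Z^\eta$ from the inclusion to
$\beta\kappa$. So the rank is at most the number of simplices of $K$.
\end{proof}

\section{Local convergence and degree one maps}\label{sec:conv}

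A sequence of maps between metric spaces is {\it equicontinuous} if the maps
have a common modulus of uniform continuity. The next proposition takes the
place of the stability theorem.

\begin{prop}\label{degree}
Let $(N_i,p_i)$ be a sequence of oriented manifolds in $\M$, and let
$\pi_i\co N_i\to S$ be equicontinuous maps to a closed Riemannian manifold.
Given $D>0$, put $B_i=\bar B(p_i,D+3)$. After passing to a subsequence,
numbered by $i\ge0$, there are equicontinuous smooth maps
$h_i\co B_i\to N_0$ with the following properties, where $V=B(p_0,D+1)$ and
$U_i=h_i^{-1}(V)$.
\begin{itemize}
\item[\rm(a)] $\pi_0h_i$ is homotopic to $\pi_i|_{B_i}$.
\item[\rm(b)] $U_i\subset B(p_i,D+2)$, and $h_i\co U_i\to V$ is proper and
has degree $\pm1$.
\end{itemize}
\end{prop}

\begin{proof}
By~\eqref{packing} and Gromov's compactness theorem~\cite[\S6]{Gr1}, we may
assume that all the $B_i$ lie isometrically in one compact metric space $A$.
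Fix $\e>0$ that is small in terms of $n$, $r$, $v$, $D$, $S$ and the modulus
of continuity of the $\pi_i$. Pass to a subsequence in which the points
$p_i$ are pairwise $\e$-close, and the graphs of $\pi_i|_{B_i}$ are pairwise
$\e$-close in the Hausdorff metric of $A\times S$. Replace $A$ by the
closure of $\bigcup B_i$.

For each $i$, Lemma~\ref{nerve} with $B=B_i$ gives a continuous map
$\psi_i=\beta\kappa\co A\to N_i$. Let $h_i$ be a smooth map within
$\e/(i+1)$ of $\psi_0|_{B_i}$. Since $\psi_0$ and each $h_i$ are uniformly
continuous, the $h_i$ are equicontinuous. Below, the constants in $O(\e)$
depend only on $n$, $r$, $v$, $D$.

Given $x\in B_i$, choose $y\in B_0$ with $d(x,y)\le\e$ and
$d(\pi_ix,\pi_0y)\le\e$. Then $d(h_ix,y)=O(\e)$. So
$d(\pi_0h_ix,\pi_ix)$ is less than the injectivity radius of $S$, which
proves (a).

By~\ref{nerve}, both $h_i$ and $h_i'=\psi_i|_{B(p_0,2)}$ change the distance
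to the base point by $O(\e)$, and $h_ih_i'$ moves points by $O(\e)$. In
particular $U_i\subset B(p_i,D+2)$, so $U_i$ is open in $N_i$, and
$h_i\co U_i\to V$ is proper because $B_i$ is compact. By~\ref{paths},
$h_ih_i'$ is homotopic to the inclusion along paths of length $O(\e)$, so it
has degree $1$ over $p_0$. The map $h_i'$ is proper over the connected open
set $B(p_i,1)$, which contains $h_i^{-1}(p_0)$. Taking the degree of $h_i'$
over this set, we get $\deg h_i\cdot\deg h_i'=1$, and (b) follows.
\end{proof}

\section{Signatures and characteristic classes}\label{sec:inv}

Let $\sigma(Z)$ be the signature of a closed oriented manifold $Z$; it is
zero unless $4$ divides $\dim Z$. Let $L(\xi)$ be the total Hirzebruch class
of a vector bundle $\xi$. It is invertible and multiplicative, and it
determines the rational Pontrjagin classes. We use the following classical
facts.

\begin{itemize}
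\item[(A)] (Hirzebruch, see~\cite[\S19]{MS}.)
$\sigma(Z)=\langle L(TZ),[Z]\rangle$.

\item[(B)] (Thom~\cite{Th}.) The rational homology of a finite complex $S$
is spanned by the classes $g_*[\Sigma]$, where $g\co\Sigma\to S$ ranges over
maps of closed oriented smooth manifolds.

\item[(C)] (Phillips~\cite{Ph}.) Let $X$ and $V$ be manifolds without
boundary, where $X$ has no compact components. A map $X\to V$ that is
covered by a fiberwise surjective bundle map $TX\to TV$ is homotopic to a
submersion.

\item[(D)] (See~\cite[Appendix]{Bel}.) Let $\tilde S\to S$ be a finite
covering of connected finite complexes. Up to isomorphism, only finitely
many vector bundles of a given rank over $S$ have pullbacks to $\tilde S$
that are orientable and have given rational Pontrjagin classes and, up to
sign, a given rational Euler class.
\end{itemize}

Fact (D) is an application of obstruction theory. In~\cite{Bel} it is stated
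for the covering of degree $\le2$ defined by $w_1$ of the bundle. The form
above follows because there are finitely many choices of $w_1$, and finite
coverings are injective on rational cohomology.

\begin{lem}[cf.~\cite{Nov1}]\label{hypersurface}
Let $W$ be an oriented manifold, and let $Z$ be a compact regular level set
of a smooth function on $W$. Then
$|\sigma(Z)|\le\rank\,(H_*(Z)\to H_*(W))$.
\end{lem}

\begin{proof}
We may assume that $\dim Z=4k$. Let $W_+$, $W_-$ be the two closed sides of
$Z$, and let $I_\pm$ be the kernel of $H_{2k}(Z)\to H_{2k}(W_\pm)$. Since
$Z=\partial W_\pm$, the intersection form of $Z$ vanishes on $I_+$ and on
$I_-$. Hence $\dim I_\pm\le\min(b^+,b^-)$, where $b^+$ and $b^-$ are the
indices of inertia of this nondegenerate form. By the Mayer--Vietoris
sequence, the kernel of $H_{2k}(Z)\to H_{2k}(W)$ is $I_++I_-$. So the rank
is at least $b^++b^--2\min(b^+,b^-)=|\sigma(Z)|$.
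\end{proof}

\begin{lem}\label{submersion}
For any manifold $V$ there is a closed oriented manifold $P$ with
$\sigma(P)\ne0$ such that, for any closed manifold $\Sigma$, every map
$\Sigma\times P\times\R\to V$ is homotopic to a submersion.
\end{lem}

\begin{proof}
Let $Q$ be the connected sum of two copies of $\mathbb{CP}^2$ and two copies
of $S^1\times S^3$. It has signature $2$ and Euler characteristic $0$, so it
carries a nowhere zero vector field. Choose $m$ such that $TV$ is a quotient
of the trivial bundle of rank $m$, and put $P=Q^m$. Then $\sigma(P)=2^m$,
and $TP$ has a trivial summand of rank $m$. Now apply (C).
\end{proof}

\section{Main technical result}\label{sec:main}

\begin{prop}\label{main}
Let $S$ be a closed Riemannian manifold and let $(N_i,p_i)$ be a sequence of
orientable manifolds in $\M$. Let $f_i\co S\to N_i$ be homotopy equivalences
with $f_i(S)\subset\bar B(p_i,D)$ that have equicontinuous homotopy inverses
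$\pi_i\co N_i\to S$. Then, for a subsequence and suitable orientations, the
following do not depend on $i$:
\begin{itemize}
\item[\rm(i)] the intersection numbers $f_{i*}a\cdot f_{i*}a'$ in $N_i$, for
$a\in H_k(S)$, $a'\in H_{n-k}(S)$;
\item[\rm(ii)] the class $\ell_i=f_i^*L(TN_i)\in H^*(S)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $h_i\co U_i\to V$ from~\ref{degree}, and note that $f_0(S)\subset V$.
For $i\ge1$ orient $N_i$ so that $\deg h_i=1$.

\smallskip
(i) Let $h_i^!\co H_*(V)\to H_*(U_i)$ be Poincar\'e dual to the map $h_i^*$
on compactly supported cohomology. As $h_i$ has degree one, $h_i^!$
preserves intersection numbers and $h_{i*}h_i^!=\mathrm{id}$.
By~\ref{degree}(a), $\pi_{i*}h_i^!f_{0*}a=\pi_{0*}f_{0*}a=a$. So
$h_i^!f_{0*}a$ is homologous to $f_{i*}a$ in $N_i$, and therefore
$f_{i*}a\cdot f_{i*}a'=f_{0*}a\cdot f_{0*}a'$.

\smallskip
(ii) We first express $\ell_i$ through signatures. Fix a map
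$g\co\Sigma\to S$ of a closed oriented manifold. Take $P$
from~\ref{submersion}, put $X=\Sigma\times P\times\R$, and fix a submersion
$G\co X\to V$ homotopic to $f_0\circ g\circ\mathrm{pr}_\Sigma$. Since $G$ is
a submersion,
\[
W_i=\{(x,w)\in U_i\times X:\ h_i(x)=G(w)\}
\]
is a submanifold of $U_i\times X$ whose normal bundle is the pullback of
$TV$. The projection $q\co W_i\to X$ is the pullback of $h_i$ by $G$, so it
is proper, and $W_i$ has an orientation for which $q$ has degree one. Choose
a regular value $t_i\in[0,1]$ of the $\R$-coordinate on $W_i$. Then
\[
Z_i=q^{-1}(\Sigma\times P\times\{t_i\})
\]
is a closed oriented hypersurface that maps to $\Sigma\times P$ with degree
one.

We have $L(TV)=\pi_0^*\ell_0$ and $L(TU_i)=\pi_i^*\ell_i=h_i^*\pi_0^*\ell_i$.
Since $h_i(x)=G(w)$ on $W_i$, it follows that
\[
L(TW_i)=q^*\big(L(TX)\cup G^*\pi_0^*(\ell_i\ell_0^{-1})\big).
\]
This class restricts to $L(TZ_i)$, and $\pi_0G$ is homotopic to
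$g\circ\mathrm{pr}_\Sigma$. So (A) gives
\begin{equation}\label{signature}
\sigma(Z_i)=\sigma(P)\,\big\langle\ell_i\ell_0^{-1},\
g_*(L(T\Sigma)\cap[\Sigma])\big\rangle .
\end{equation}

Next we bound $\sigma(Z_i)$. Embed $X$ properly in some $\R^s$, and consider
the graph $\Gamma=\{(G(w),w):w\in X\}\subset V\times\R^s$. As $G$ is a
submersion, the normal spaces of its fibers in $\R^s$ form a complement to
$T\Gamma$. The corresponding tubular neighborhood $\mathcal O$ of $\Gamma$
retracts onto $\Gamma$ by a map of the form $(y,u)\mapsto(y,\lambda(y,u))$.
Thus
\[
G(\lambda(y,u))=y\qquad\text{and}\qquad\lambda(G(w),w)=w .
\]
View $Z_i$ as a subset of $N_i\times\R^s$. By~\ref{degree}(b), the map
$h_i\times\mathrm{id}$ is defined on its $1$-neighborhood. These maps are
equicontinuous, and they send the $Z_i$ into one compact subset of $\Gamma$,
namely the part over $\Sigma\times P\times[0,1]$. Hence there is
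$\eta\in(0,1)$ with $(h_i\times\mathrm{id})(Z_i^\eta)\subset\mathcal O$ for
all $i$. The map
\[
Z_i^\eta\to W_i,\qquad(x,u)\mapsto\big(x,\lambda(h_i(x),u)\big),
\]
is the identity on $Z_i$. So~\ref{hypersurface} gives
\[
|\sigma(Z_i)|\le\rank\,(H_*(Z_i)\to H_*(W_i))
\le\rank\,(H_*(Z_i)\to H_*(Z_i^\eta)).
\]
The manifolds $(N_i\times\R^s,(p_i,0))$ belong to one class
$\M(n+s,2r,v_1)$, and the $Z_i$ lie within a fixed distance of the base
points. By~\ref{count}, the last rank is bounded independently of $i$.

Thus the integers $\sigma(Z_i)$ take finitely many values. Since
$\sigma(P)\ne0$, so does the pairing in~\eqref{signature}. By (B), $H_*(S)$
has a finite basis of classes $g_*[\Sigma]$. The classes
$g_*(L(T\Sigma)\cap[\Sigma])$ differ from these by terms of lower degree, so
they also form a basis. Hence $\ell_i$ takes finitely many values, and it is
constant along a subsequence.
\end{proof}

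\section{Geometric applications}\label{sec:appl}

By Sharafutdinov's theorem~\cite{Sha}, a complete open manifold with
$\sec\ge0$ has a $1$-Lipschitz retraction onto its soul. The retraction is a
homotopy inverse to the inclusion.

\begin{proof}[Proof of~\ref{fixed}]
Suppose that there is a sequence $(N_i,e_i,f_i,p_i)$ as in the theorem whose
normal bundles $\nu_i$ are pairwise nonisomorphic. Let $\pi_i\co N_i\to S$
be Sharafutdinov's retraction followed by $e_i^{-1}$. It is a $1$-Lipschitz
homotopy inverse to $f_i$, so all the hypotheses of~\ref{main} hold, except
perhaps orientability.

To arrange this, pass to a subsequence on which
$f_i^*w_1(TN_i)\in H^1(S;\mathbb Z/2)$ is constant. Choose a connected
covering $\tilde S\to S$ of degree $\le4$ that kills this class and
$w_1(TS)$, and let $\tilde N_i\to N_i$ be its pullback by $\pi_i$. Then
$\tilde S$ and $\tilde N_i$ are orientable. The $\pi_i$ lift to homotopy
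equivalences $\tilde\pi_i\co\tilde N_i\to\tilde S$. These are
equicontinuous, because the $\pi_i$ send short paths into small balls of
$S$. The $e_i$ lift to maps $\tilde e_i$ with
$\tilde\pi_i\tilde e_i=\mathrm{id}$, and the $f_i$ lift to maps $\tilde f_i$
homotopic to $\tilde e_i$. The connected set $\tilde f_i(\tilde S)$ is
covered by at most four closed $D$-balls centered at preimages of $p_i$. So
it lies in $\bar B(\tilde p_i,8D)$ for one such preimage $\tilde p_i$.
Finally, $\vol B(\tilde p_i,r)\ge\vol B(p_i,r)\ge v$. Thus~\ref{main}
applies to the maps $\tilde f_i$.

The pullback $\tilde\nu_i$ of $\nu_i$ to $\tilde S$ is the normal bundle of
$\tilde e_i$, and it is orientable. Its Hirzebruch class and, for a suitable
orientation, its Euler class $\chi$ are given by
\begin{equation}\label{classes}
L(\tilde\nu_i)=\tilde f_i^*L(T\tilde N_i)\cup L(T\tilde S)^{-1},\qquad
\langle\chi(\tilde\nu_i),a\rangle=\tilde f_{i*}a\cdot\tilde f_{i*}[\tilde S].
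\end{equation}
By~\ref{main}, both classes are constant along a subsequence. This
contradicts (D).
\end{proof}

\begin{proof}[Proof of~\ref{variable}]
Suppose that there is a sequence $(N_i,S_i,f_i,p_i)$ as in the theorem with
pairwise topologically inequivalent normal bundles. We may assume that
$\dim S_i$ is constant and positive. As observed in~\cite{BK}, the
composition of $f_i$ with Sharafutdinov's retraction is homotopic to the
identity of $S_i$, hence onto, so $\diam S_i\le D$. Also $\sec(S_i)\ge0$ and
$\vol(S_i)\ge v'$.

For closed manifolds with these three bounds, the stability
theorem~\cite{Per,Kap} says that along a subsequence there are
homeomorphisms $\phi_i$ of $S_i$ onto a fixed compact metric space that
change distances by at most $\e_i$, where $\e_i\to0$. Put $S=S_0$ and
$e_i=\phi_i^{-1}\phi_0\co S\to S_i$. The maps $e_i^{-1}$ are equicontinuous.

Now repeat the proof of~\ref{fixed}, with $f_ie_i$ in place of $f_i$, and
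with $\nu_i$ the pullback by $e_i$ of the normal bundle of $S_i$. The maps
$\pi_i$ are still equicontinuous. The only change is that $L(T\tilde S)$
in~\eqref{classes} becomes $\tilde e_i^*L(T\tilde S_i)$, where $\tilde S_i$
is the preimage of $S_i$ in $\tilde N_i$. This class is also constant along
a subsequence, by~\ref{main} applied to the homeomorphisms
$\tilde e_i\co\tilde S\to\tilde S_i$. Indeed, the $\tilde S_i$ are orientable,
have uniformly bounded diameters and belong to $\M(\dim S,D+1,v')$, and the
maps $\tilde e_i^{-1}$ are equicontinuous. Again we contradict (D).
\end{proof}

\end{document}
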